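# A Linear-Time Dichotomy for Conjunctive Path Queries and SHACL Disjointness Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraints on graph data, whether written as SHACL shapes or as SPARQL ASK queries, often compare the endpoints of regular paths. Such comparisons make a query cyclic. Some can still be checked in linear time, while others are as hard as finding a triangle.

We locate the border for all Boolean unions of conjunctive two-way regular path queries. Annotate each node with its strongly connected components in the product of the database and the query's automaton. If the query, whenever it holds, has an acyclic match in the annotated database, then it can be evaluated in linear time. If not, then triangle detection or a higher Loomis–Whitney join reduces to it in linear time. It is decidable which case applies.

In particular, every SHACL disjointness test is either linear or triangle-hard. The dichotomy extends to frontier-guarded Datalog with nested path atoms.

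## 1. Introduction

Structural constraints on an RDF graph can be written as SHACL shapes or as SPARQL ASK queries. Both languages navigate the graph with regular path expressions. Bogaerts, Jakubowski and Van den Bussche [BJV24] showed that SHACL's equality tests, disjointness tests and closure constraints each add expressive power. They closed by asking whether SHACL really is cheaper to check than SPARQL, and whether it admits evaluation strategies of its own.

The cost of a constraint is not easy to read off from its syntax. Consider these three:

1. "No company is among its own direct or indirect owners."
2. "No company is audited by one of its direct or indirect owners."
3. "No company is audited by a company linked to it by ownership edges, followed in either direction."

Each is a single disjointness test. Writing $o$ for *owner* and $a$ for *auditor*, they are

$$\mathit{disj}(o/o^*,\mathit{id}),\qquad \mathit{disj}(o/o^*,a),\qquad \mathit{disj}((o\cup o^-)^*,a).$$

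In each case a violation is a cycle in the graph. Nevertheless, constraints 1 and 3 can be checked in linear time, by computing strongly connected and connected components, respectively. Constraint 2 is at least as hard as detecting a triangle.

This raises a general question: *which path queries can be evaluated in linear time?* We study it for unions of conjunctive two-way regular path queries (UC2RPQs). These include the violations of all disjointness tests. They also include the ASK queries built from regular property paths, joins and unions.

Without recursion the answer is classical. Acyclic Boolean conjunctive queries take linear time [Yan81]. A cyclic one without self-joins is at least as hard as a Loomis–Whitney join $\mathrm{LW}_k$ for some $k\ge3$, where $\mathrm{LW}_3$ is triangle detection [BDG07, BB13]; see the survey [Men25]. Dichotomies are also known under functional dependencies [CK20, DMP+26].

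For path queries, fine-grained bounds are known for the problem in which the expression is arbitrary [CS21], and there are output-sensitive algorithms for acyclic queries [AHK+25]. The latter work excludes loops $E(x,x)$ and parallel atoms, because for some expressions they encode cycle detection. Equivalence to an acyclic UC2RPQ was studied in [BRV16]. Constraints 1 and 2 show that the shape of a query does not determine its cost. To our knowledge, no linear-time classification was known even for a single atom $E(x,x)$.

Our results are the following.

- We define when a query is *component-acyclic*. Such a query can be evaluated in linear time, by Tarjan's algorithm followed by one acyclic evaluation. To every other Boolean query, some $\mathrm{LW}_k$ reduces in linear time (Theorem 3.1). Relation names may be repeated and may have any arity.
- Component-acyclicity is decidable (Theorem 4.1).
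- Every SHACL disjointness test, including the full tests of [BJV24], is linear or triangle-hard (Theorem 5.3). Linear time is thus governed by the same criterion for these tests and for the ASK queries above.
- The dichotomy and its decidability extend to monadic and frontier-guarded Datalog with nested path atoms (Theorem 6.1).

These theorems are unconditional. To read them as a characterization of linear time, one must assume that no $\mathrm{LW}_k$ has a linear-time algorithm. The assumption is unavoidable, since each $\mathrm{LW}_k$ is itself a query. It is much weaker than the hyperclique hypothesis, recently refuted [Fis26, ALP+26], which demanded essentially brute-force time. We know of no linear-time algorithm for any $k$.

Several ingredients have precedents. Extending tuples by values that they determine is as in [CK20]. Our algorithm is in effect a guarded Datalog program [GGV02]. Our reductions are hyperclique embeddings [BB13, FKZ23, DMP+26]. Cutting paths where they leave a strong component is familiar from Ash's theorem [Ash91]. The conclusion of Lemma 3.9 is a form of the weakly acyclic covers of Bárány, Gottlob and Otto [BGO14]. The new step is to obtain such a cover, *while keeping the query true*, from the mere absence of a reduction.

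Section 2 contains the definitions. Section 3 proves the dichotomy and Section 4 its decidability. Section 5 treats output variables and SHACL, Section 6 treats recursion, and Section 7 lists open problems.

## 2. Queries and components

### 2.1 Databases and queries

A *schema* $\sigma$ is a finite set of relation names with arities. A *database* is a finite set of facts $R(v_1,\dots,v_n)$, and its *nodes* are the elements occurring in them. An RDF graph is a database with binary names only. Two nodes are *adjacent* if they occur in a common fact, and connectedness refers to this adjacency. A fact *meets* a set of nodes if it contains one of them. A *homomorphism* maps nodes to nodes and facts to facts.

Path expressions are built from binary names $p$ by

$$E ::= \mathit{id}\mid p\mid p^-\mid E\cup E\mid E/E\mid E^*,$$

with the usual semantics. A *query* is a finite disjunction of existentially quantified, nonempty conjunctions of *relational atoms* $R(\bar x)$ and *path atoms* $E(x,y)$. Variables range over nodes. Until Section 5, queries have no free variables. Every query is preserved under homomorphisms.

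In running times the query is fixed and $m$ is the number of facts. We use a RAM with words of $O(\log m)$ bits, and each node is given as a word.

### 2.2 Acyclicity and Loomis–Whitney joins

A *join tree* of a finite hypergraph is a tree labelled by hyperedges, in which every hyperedge occurs and the labels containing any given vertex form a connected set. A relational structure is *acyclic* if its facts, viewed as hyperedges, have a join tree.

**Lemma 2.1** ([BFMY83]). *A finite hypergraph without a join tree contains one of the following* obstructions:

1. *distinct vertices $X_1,\dots,X_\ell$, with $\ell\ge4$, such that two of them lie in a common hyperedge exactly when they are cyclically consecutive;*
2. *$k\ge3$ vertices such that every $k-1$ of them lie in a common hyperedge, but all $k$ do not.*

Write $[k]=\{1,\dots,k\}$. An instance $T$ of $\mathrm{LW}_k$ consists of relations $T_1,\dots,T_k$, where $T_i$ is a set of assignments of values to the attributes $[k]\setminus\{i\}$. A *solution* is an assignment on $[k]$ whose restriction to $[k]\setminus\{i\}$ belongs to $T_i$ for every $i$. The problem is to decide whether a solution exists.

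### 2.3 The annotated database

Fix a query $Q$. Let $\mathcal A$ be a disjoint union of nondeterministic automata without empty transitions, one for each path expression of $Q$, over the letters $p$ and $p^-$. Add an isolated state $0$, which is neither initial nor final. Let $S$ be the set of all states.

The product $D\times\mathcal A$ is the directed graph on the pairs $(v,s)$ with $v$ a node of $D$ and $s\in S$. It has an arc $(u,s)\to(v,t)$ if there is a transition from $s$ to $t$ reading $p$ and $p(u,v)\in D$, or one reading $p^-$ and $p(v,u)\in D$. So $E(u,v)$ holds iff $(u,s)$ reaches $(v,t)$ for some initial state $s$ and final state $t$ of $E$.

Let $[v,s]$ be the strongly connected component of $(v,s)$. We identify the singleton $[v,0]$ with $v$. The *block* of $v$ is the tuple $\langle v\rangle=([v,s])_{s\in S}$. The *annotated database* is

$$D^+=\{R(\langle v_1\rangle,\dots,\langle v_n\rangle)\mid R(v_1,\dots,v_n)\in D\}.$$

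Its schema $\sigma^+$ has the names of $\sigma$, with arities multiplied by $|S|$. It can be computed in linear time [Tar72].

The query also has a meaning on an arbitrary $\sigma^+$-structure $B$. Read each fact of $B$ as a sequence of blocks $\bar b=(b_s)_{s\in S}$, and call $b_0$ the *node* of the block. A fact $p(\bar b,\bar c)$ gives an arc $b_s\to c_t$ for each $p$-transition from $s$ to $t$. It also gives an arc $c_s\to b_t$ for each $p^-$-transition from $s$ to $t$. Let $Q^+$ be $Q$, interpreted as follows.

- Variables range over the nodes of blocks.
- $R(a_1,\dots,a_n)$ holds if some $R$-fact has blocks with nodes $a_1,\dots,a_n$.
- $E(a,a')$ holds if there are blocks $\bar b$ and $\bar c$, with nodes $a$ and $a'$, such that $b_s$ reaches $c_t$ for some initial state $s$ and final state $t$ of $E$.

**Lemma 2.2.** *$Q^+$ is definable in monadic second-order logic (MSO) and is preserved under homomorphisms. We have $D\models Q$ iff $D^+\models Q^+$. Every homomorphism $D\to D'$ induces a homomorphism $D^+\to D'^+$.*

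*Proof.* Reachability is MSO-definable and preserved under homomorphisms. In $D^+$, the only block with node $v$ is $\langle v\rangle$. The arcs of $D^+$ are those of $D\times\mathcal A$ with strong components contracted, which does not change reachability. Finally, a homomorphism maps strong components into strong components. ∎

**Definition 2.3.** An *acyclic witness* for $D$ is a finite acyclic $\sigma^+$-structure $B\models Q^+$ with a homomorphism $B\to D^+$. The query $Q$ is *component-acyclic* if every database that satisfies $Q$ has an acyclic witness.

**Example 2.4.** Let
$$Q_1=\exists x\;R(x)\wedge\big(p/p^*/q/(p\cup q)^*\big)(x,x).$$
Take initial state $1$, final state $3$, and transitions $1\xrightarrow{p}2$, $2\xrightarrow{p}2$, $2\xrightarrow{q}3$ and $3\xrightarrow{p,q}3$.

Suppose that a closed walk $v_0,v_1,\dots$ matches $Q_1$, and that its first $q$-edge ends in $v_l$. All pairs $(v_i,3)$ lie in one strong component. Take blocks $\bar b^0,\dots,\bar b^l$ that share their entry for state $3$ and are otherwise disjoint, with the facts
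$$R(\bar b^0),\quad p(\bar b^0,\bar b^1),\ \dots,\ p(\bar b^{l-2},\bar b^{l-1}),\quad q(\bar b^{l-1},\bar b^l).$$
This chain is acyclic and maps to $D^+$. It has a path from $b^0_1$ to $b^l_3=b^0_3$. So $Q_1$ is component-acyclic.

## 3. The dichotomy

**Theorem 3.1.** *Let $Q$ be a Boolean query.*

1. *If $Q$ is component-acyclic, then $Q$ can be evaluated in deterministic linear time.*
2. *Otherwise, for some $k\ge3$, there is a linear-time many-one reduction from $\mathrm{LW}_k$ to the evaluation of $Q$.*

Thus, if no $\mathrm{LW}_k$ can be solved in randomized time $m^{1+o(1)}$, every query with such an algorithm already has a deterministic linear one.

The reductions come from a combinatorial object, which makes sense for any Boolean query preserved under homomorphisms.

**Definition 3.2.** Let $k\ge3$. A *$k$-colouring* of $D$ assigns a set $I(v)\subseteq[k]$ to each node, in such a way that $I(f):=\bigcup_{v\in f}I(v)$ differs from $[k]$ for every fact $f$.

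- An *$i$-region* is a connected component of the set of nodes that have colour $i$.
- A *simplex* consists of an $i$-region $Z_i$ and a fact $f_i$ for each $i\in[k]$, such that $f_i$ meets $Z_j$ for all $j\ne i$.
- The pair $(D,I)$ is a *$k$-gadget* for $Q$ if $D\models Q$ and, for every homomorphism $g:H\to D$ from a database $H\models Q$, the colouring $I\circ g$ of $H$ has a simplex.

**Example 3.3.** Let $Q_2$ be $Q_1$ with $(p\cup q)^*$ replaced by $q^*$. Take $D=\{R(a),p(a,b),q(b,c),q(c,a)\}$, and give $a,b,c$ the colours $1,2,3$. The only closed walk in $D$ that matches $Q_2$ is the triangle. Hence every match of $Q_2$ in a database that maps to $D$ is a triangle, and its edges form a simplex. So we have a $3$-gadget.

Theorem 3.1 follows at once from the next three propositions.

**Proposition 3.4.** *One can decide in linear time whether a given database has an acyclic witness.*

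**Proposition 3.5.** *If a Boolean query preserved under homomorphisms has a $k$-gadget, then $\mathrm{LW}_k$ reduces to it in linear time.*

**Proposition 3.6.** *A query without gadgets is component-acyclic.*

Indeed, by Lemma 2.2 a database with an acyclic witness satisfies $Q$. So for a component-acyclic query, the algorithm of Proposition 3.4 evaluates $Q$. Any other query has a gadget, and therefore a reduction.

The converse of Proposition 3.6 also holds. It is not needed for the theorem, and we prove it in the appendix.

**Proposition 3.7.** *A component-acyclic query has no gadget.*

Consequently, with no complexity assumption, component-acyclicity depends only on the meaning of $Q$ and not on its syntax or on $\mathcal A$.

### 3.1 The algorithm

*Proof of Proposition 3.4.* Let $r$ be the largest arity in $\sigma^+$. A *rooted structure* $(B,\bar b)$ is a $\sigma^+$-structure with a tuple of at most $r$ elements. Its *type* is the set of MSO sentences it satisfies, up to the quantifier rank of $Q^+$. There are finitely many types.

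For a sequence $\pi$ of at most $r$ positions, let $\bar b_\pi$ be the corresponding *selection* from $\bar b$. We use the standard composition theorem for MSO [Mak04, CE12], in the following form.

- The type $\tau_\pi$ of $(B,\bar b_\pi)$ is computable from the type $\tau$ of $(B,\bar b)$.
- Glue $(B',\bar b')$ to $(B,\bar b)$ by taking their disjoint union and identifying $\bar b'$ with $\bar b_\pi$, keeping $\bar b$ as the root. The type $\tau\oplus_\pi\tau'$ of the result is computable from the types $\tau$ and $\tau'$ of the parts.

Introduce a propositional variable $[\bar a,\tau]$ for each selection $\bar a$ from a fact of $D^+$ and each type $\tau$. Take the following Horn clauses.

- **(a)** $[\bar a,\tau]$, for each fact $R(\bar a)$ of $D^+$, where $\tau$ is the type of $(\{R(\bar a)\},\bar a)$.
- **(b)** $[\bar a,\tau]\to[\bar a_\pi,\tau_\pi]$.
- **(c)** $[\bar a,\tau]\wedge[\bar a_\pi,\tau']\to[\bar a,\tau\oplus_\pi\tau']$.

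There are $O(m)$ clauses, and equal selections are identified by radix sort. The least model is computed in linear time [DG84]. We accept if it contains some $[\bar a,\tau]$ whose type satisfies $Q^+$.

*Soundness.* Every derivation of $[\bar a,\tau]$ builds a rooted structure $(B,\bar b)$ of type $\tau$ with these properties: $B$ is acyclic, $\bar b$ lies within one fact, $\bar b$ has the same equalities as $\bar a$, and $(B,\bar b)$ maps homomorphically to $(D^+,\bar a)$. This follows by induction. In case (c), link the two join trees by an edge between facts that contain the two roots. So acceptance yields an acyclic witness.

*Completeness.* Let $B$ be acyclic, let $\eta:B\to D^+$, and let $R(\bar b)$ be any fact of $B$. We claim that some derivation of a variable $[\eta(\bar b),\tau]$ builds a rooted structure into which $(B,\bar b)$ maps homomorphically.

Root a join tree of $B$ at $R(\bar b)$ and use induction on its height. Start with clause (a) for $R(\eta(\bar b))$. The subtree of a child shares with the rest of $B$ only elements common to the child's fact and $\bar b$. Take the derivation for that subtree, select these common elements by (b), and attach the result by (c). The homomorphisms agree on the shared elements, so they combine. This proves the claim. Since $Q^+$ is preserved under homomorphisms, an acyclic witness leads to acceptance. ∎

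### 3.2 The reduction

Let $I$ be a colouring of $D$. For a fact $f=R(v_1,\dots,v_n)$ and an assignment $\alpha$ on $I(f)$, put
$$f[\alpha]=R\big((v_1,\alpha|_{I(v_1)}),\dots,(v_n,\alpha|_{I(v_n)})\big).$$
Any database made of such facts maps to $D$ by forgetting the assignments.

*Proof of Proposition 3.5.* Let $(D,I)$ be a $k$-gadget and let $T$ be an instance of $\mathrm{LW}_k$. For $J\subsetneq[k]$, let $T[J]$ be the projection onto $J$ of $T_i$, where $i$ is the least attribute outside $J$. Define
$$D[T]=\{f[\alpha]\mid f\in D,\ \alpha\in T[I(f)]\}.$$
As $D$ is fixed, this database can be built in linear time.

If $T$ has a solution $\alpha$, then $v\mapsto(v,\alpha|_{I(v)})$ is a homomorphism $D\to D[T]$. Hence $D[T]\models Q$.

Conversely, if $D[T]\models Q$, then $D[T]$ has a simplex $(Z_i,f_i)_{i\in[k]}$. Adjacent nodes of colour $j$ assign the same value to $j$, so this value is a constant $a_j$ on $Z_j$. The fact $f_i$ has exactly the colours $[k]\setminus\{i\}$. Its assignment therefore belongs to $T_i$, and it sends $j$ to $a_j$ for all $j\ne i$. So $(a_1,\dots,a_k)$ is a solution. ∎

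### 3.3 Covers

We now exploit the absence of gadgets. In the next two lemmas, $Q$ is any Boolean query preserved under homomorphisms.

**Lemma 3.8.** *Let $H\models Q$, and let $I_1,\dots,I_n$ be colourings of $H$. Suppose that $Q$ has no $k$-gadget for any number $k$ of colours used by them. Then there is a homomorphism $g:H'\to H$ with $H'\models Q$ such that none of the colourings $I_j\circ g$ has a simplex.*

*Proof.* When a colouring is pulled back along a homomorphism, regions map into regions, and so simplices map to simplices. Hence a colouring without a simplex has none after any further pullback. Now treat the colourings one after another. At each step, use the fact that the current database, with the next colouring pulled back to it, is not a gadget. ∎

Fix a database $G\models Q$, a finite set $S$, and an equivalence relation $\approx$ on the pairs $(v,s)$ with $v$ a node of $G$ and $s\in S$. Let $G^\approx$ be obtained from $G$ by replacing each node by its block of $\approx$-classes. If $\approx$ is strong connectivity in $G\times\mathcal A$, then $G^\approx=G^+$.

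A *cover* is a homomorphism $h:H\to G$ with $H\models Q$. The identity of $G$ is a cover. Given a cover, let $\sim$ be the least equivalence relation such that
$$(u,s)\sim(v,t)\quad\text{whenever $u,v$ occur in a common fact of $H$ and }(h(u),s)\approx(h(v),t).$$
Let $H^h$ be obtained from $H$ by replacing each node by its block of $\sim$-classes. Three properties are immediate.

- The map $h$ induces a homomorphism $h^+:H^h\to G^\approx$.
- If $g:H'\to H$ and $H'\models Q$, then $hg$ is a cover. The map $g$ induces a homomorphism $g^+:H'^{hg}\to H^h$, and $(hg)^+=h^+g^+$.
- The *support* of an element $X$ of $H^h$, meaning the set of nodes $v$ with $(v,s)\in X$ for some $s$, is connected in $H$. The element $X$ occurs in the annotation of a fact exactly when that fact meets its support.

The following lemma is the heart of the paper.

**Lemma 3.9.** *Suppose that $Q$ has no gadget, and let $N\ge1$. There is a cover $h:H\to G$ with the following property. For every set $F\subseteq H^h$ of facts involving at most $N$ elements, there are a finite acyclic structure $B$ and homomorphisms $\beta:F\to B$ and $\eta:B\to G^\approx$ such that $\eta\beta=h^+$ on $F$.*

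*Proof.* Consider the following statements about a tuple $\bar X=(X_1,\dots,X_N)$ of elements of $H^h$.

- For $i,j\in[N]$: "$X_i=X_j$."
- For a fact $\varphi$ of $G^\approx$ and a partial map $\pi$ from its argument positions to $[N]$: "some fact that $h^+$ maps to $\varphi$ has $X_{\pi(l)}$ in position $l$, for all $l\in\operatorname{dom}\pi$."

This list is finite and does not depend on the cover. The *profile* $\operatorname{pr}(\bar X)$ is the set of statements true of $\bar X$. Let $\Phi(h)$ be the family of all subsets of profiles of tuples in $H^h$.

Induced homomorphisms $g^+$ preserve the statements, so $\Phi(hg)\subseteq\Phi(h)$. Choose a cover $h:H\to G$ for which $\Phi(h)$ is minimal under inclusion. Then
$$\Phi(hg)=\Phi(h)\quad\text{for all }g:H'\to H\text{ with }H'\models Q.\tag{$*$}$$

The *trace* of $\bar X$ is the hypergraph on $\{X_1,\dots,X_N\}$ whose hyperedges are the intersections of this set with the facts of $H^h$. The profile of $\bar X$ determines which entries are equal and which sets of entries lie in a common fact.

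*Claim. If $\operatorname{pr}(\bar X)$ is maximal in $\Phi(h)$, then the trace of $\bar X$ has a join tree.*

Suppose not, and take an obstruction from Lemma 2.1. Every tuple $\bar Y$ in $H^h$ with the same profile has an obstruction of the same kind at the same indices. For each such $\bar Y$, colour the elements of its obstruction as follows.

- In an obstruction of the first kind, give colour $1$ to the first element, colour $2$ to the second, and colour $3$ to all others. Put $k=3$.
- In an obstruction of the second kind, give the $k$ elements the colours $1,\dots,k$.

No fact of $H^h$ contains elements of all $k$ colours. For the first kind, this holds because a fact contains at most two elements of the obstruction. Now let $I_{\bar Y}(v)$ be the set of colours of those coloured elements whose support contains $v$. This is a $k$-colouring of $H$.

There are finitely many such $\bar Y$. By Lemma 3.8, there is $g:H'\to H$ with $H'\models Q$ such that no colouring $I_{\bar Y}\circ g$ has a simplex. By $(*)$, there is a tuple $\bar X'$ in $H'^{hg}$ whose profile contains that of $\bar X$. Put $\bar Y=g^+(\bar X')$. Then
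$$\operatorname{pr}(\bar X)\subseteq\operatorname{pr}(\bar X')\subseteq\operatorname{pr}(\bar Y),$$
and maximality makes both inclusions equalities. So $\bar Y$ is one of the tuples just considered, and $\bar X'$ has an obstruction at the same indices.

Suppose that $X'_j$ belongs to this obstruction and that $Y_j$ has colour $i$. The support of $X'_j$ is connected, and $g$ maps it into the support of $Y_j$. It therefore lies within one $i$-region of $I_{\bar Y}\circ g$.

For the second kind of obstruction, these $k$ regions form a simplex, together with facts that contain all but one of the $k$ elements. For the first kind, consecutive supports meet a common fact, so all supports of colour $3$ lie in a single $3$-region. The facts for the three consecutive pairs with different colours then complete a simplex. In both cases we contradict the choice of $g$. This proves the claim.

Now let $F$ be given. If $F$ has no elements, take $B=F$. Otherwise list its elements as $\bar X$, with repetitions if necessary. Choose $\bar Y$ in $H^h$ with a maximal profile containing $\operatorname{pr}(\bar X)$, and put $\beta(X_i)=Y_i$. The equality statements show that $\beta$ is well defined. The statements with total $\pi$ show that $\beta$ maps each fact of $F$ to a fact of $H^h$ with the same image under $h^+$.

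Form $B$ by taking one copy of each fact of $H^h$, in which the elements outside $\bar Y$ are replaced by fresh elements private to that copy. By the claim, $B$ is acyclic. It contains $\beta(F)$, and it maps to $H^h$ by a homomorphism fixing $\bar Y$. Let $\eta$ be this homomorphism followed by $h^+$. ∎

A match of a path query can be arbitrarily large. The annotation reduces it to a size that is bounded in terms of $G$, which is what Lemma 3.9 requires.

*Proof of Proposition 3.6.* Let $G\models Q$ have $n$ nodes, and let $\approx$ be strong connectivity in $G\times\mathcal A$. Let $c$ bound the number of variables and the number of atoms in each conjunction of $Q$. Take the cover $h:H\to G$ of Lemma 3.9 for $N=rc\,(1+n|S|)$.

Fix a match $\nu$ of $Q$ in $H$, together with an accepting path in $H\times\mathcal A$ for each path atom. Call a step of such a path *descending* if its image in $G\times\mathcal A$ leaves a strong component. A path never returns to a component that it has left. So each of our paths has fewer than $n|S|$ descending steps. Every other step joins two $\sim$-equivalent pairs.

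Let $F\subseteq H^h$ consist of the annotations of the following facts:

- one fact containing $\nu(x)$, for each variable $x$;
- the facts matched by the relational atoms;
- the facts used by the descending steps.

Then $F$ involves at most $N$ elements. Moreover $F\models Q^+$, under the assignment sending $x$ to the class of $(\nu(x),0)$. Indeed, the descending steps of each path are arcs of $F$, and between them the path stays in one element.

Lemma 3.9 gives homomorphisms $F\to B\to G^+$ with $B$ acyclic. By Lemma 2.2, $B$ is an acyclic witness for $G$. ∎

**Remark 3.10.** Values $k>3$ arise even on node-labelled graphs. Consider
$$\exists x_1\dots x_k\ \bigwedge_j R_j(x_j)\wedge\bigwedge_i\bigwedge_{j,l\ne i}(p_i\cup p_i^-)^*(x_j,x_l).$$
This query is linear-time equivalent to $\mathrm{LW}_k$. In one direction, let $T_j$ list, for each $R_j$-node, its connected components under the labels $p_i$ with $i\ne j$. In the other, create an $R_j$-node for each tuple of $T_j$, with a $p_i$-edge to its value for attribute $i$.

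## 4. Can we tell which case applies?

Definition 2.3 quantifies over all databases, but a counterexample can always be found among those of small treewidth.

**Theorem 4.1.** *It is decidable whether a given query is component-acyclic.*

*Proof.* Suppose that $D\models Q$ has no acyclic witness, and fix a match. Build $D'$ from a fresh node for each variable, as follows.

- Add the relational atoms as facts.
- For each path atom, add a fresh path spelling the word used by the match. If the word is empty, identify the endpoints.
- For each variable, attach a fresh copy of a fact that contains its value.

Then $D'\models Q$ and $D'\to D$. By Lemma 2.2, $D'$ has no acyclic witness either. Its treewidth is at most a number $w$ computable from $Q$.

Next, view a database as an *incidence structure*, whose elements are its nodes and its facts. Acceptance by the algorithm of Section 3.1 is expressible in MSO on this structure. A selection from a fact of $D^+$ is coded by a fact of $D$ and one of finitely many sequences $\pi$ of positions. Two codes denote the same tuple iff the corresponding node–state pairs are strongly connected, which MSO can express. A truth assignment to the Horn variables is thus a family of sets of facts, indexed by the pairs $(\pi,\tau)$, that respects equality of codes. The algorithm accepts iff every such family satisfying (a)–(c) contains an accepting variable.

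So we can compute an MSO sentence saying that $Q$ holds and the algorithm rejects. The query fails to be component-acyclic iff this sentence holds in the incidence structure of some database of treewidth at most $w$. Finite satisfiability of MSO on such structures is decidable [CE12]. ∎

## 5. Output variables and SHACL

### 5.1 Testing answers

Let $Q(\bar x)$ have $n\ge1$ free variables, and let $R$ be a fresh $n$-ary name. The *testing problem* is the following: given a database over $\sigma\cup\{R\}$, mark the $R$-facts whose tuples are answers to $Q$. For $n=1$ this includes computing all answers. Put $Q^R=\exists\bar x\;R(\bar x)\wedge Q(\bar x)$.

**Corollary 5.1.** *If $Q^R$ is component-acyclic, then the testing problem takes linear time. Otherwise, some $\mathrm{LW}_k$ reduces to it in linear time.*

*Proof.* The second statement follows from Theorem 3.1. For the first, run the algorithm of Section 3.1 for $Q^R$, with types of rank large enough for $Q^+(\bar x)$. Mark $R(\bar v)$ if it derives $[(\langle v_1\rangle,\dots,\langle v_n\rangle),\tau]$ for some $\tau$ saying that $Q^+(\bar x)$ holds at the nodes of the root blocks. By soundness, only answers are marked.

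Conversely, let $R(\bar v)$ be a fact with $\bar v$ an answer, and let $D'$ be $D$ without the other $R$-facts. Any node that disappears occurs in no $\sigma$-fact, and can be replaced in the match by $v_1$. So $D'\models Q^R$, and $D'$ has an acyclic witness. The $R$-fact matched in this witness maps to the annotation of $R(\bar v)$. Also $D'^+\subseteq D^+$, because $\mathcal A$ does not read $R$. The completeness claim of Section 3.1, applied with that fact as root, shows that $R(\bar v)$ is marked. ∎

**Remark 5.2.** Constants add nothing new. Suppose that $Q$ mentions a finite set $C$ of constants, which count as nodes of every database. Delete from each fact its arguments in $C$, and record them in the relation name. This is a linear-time bijection with the constant-free databases over a larger schema.

In the query, distinguish cases according to which variables denote which constants. A shortest path in $D\times\mathcal A$ visits each pair in $C\times S$ at most once. So each path atom becomes a finite disjunction of conjunctions, with relational atoms for the steps that touch $C$ and path atoms for the stretches between them. Hence $Q$ is trivial or linear-time equivalent to a constant-free query.

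### 5.2 Disjointness tests

We follow the formalization of non-recursive SHACL in [BJV24]. Shapes are built from $\top$, constants $\{c\}$, Boolean connectives, counting quantifiers $\geq_n E.\phi$, closure constraints, equality tests and disjointness tests. A shape schema is a finite set of inclusions between shapes.

The test $\theta=\mathit{disj}(E_1,E_2)$ holds at $v$ if no node is reachable from $v$ by both $E_1$ and $E_2$. The W3C recommendation requires $E_2$ to be a property name; we allow any expression. Let $E$ be $E_1$ followed by the reverse of $E_2$. Then $\theta$ fails at $v$ iff $E(v,v)$ holds. We call $\theta$ *component-acyclic* if the query
$$Q_\theta=\exists x\;R(x)\wedge E(x,x)$$
is component-acyclic. By Theorem 4.1, this is decidable.

**Theorem 5.3.**

1. *Every fixed shape schema without equality tests, all of whose disjointness tests are component-acyclic, can be validated in linear time.*
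2. *If $\theta$ is not component-acyclic, then triangle detection reduces in linear time to detecting a violation of the single inclusion $\exists t.\top\subseteq\theta$, where $t$ is a fresh property name.*

*Proof.* (1) It suffices to evaluate shapes on the nodes of the graph, the constants of the schema, and one further node [BJV24, Section 2.2]. We evaluate subshapes bottom-up, on all these nodes at once. Constants, connectives and closure constraints need one scan. Disjointness tests are handled by Corollary 5.1.

For $\geq_n E'.\phi$, work in the product of the graph with an automaton for $E'$. At each vertex keep a set of at most $n$ nodes that satisfy $\phi$ and are reachable in a final state. Pass every insertion backwards along the incoming arcs. Each vertex receives at most $n$ insertions, so this takes linear time. At the end, a set with fewer than $n$ members contains all such reachable nodes. The union of the sets at the initial states therefore decides the quantifier.

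(2) The expression $E$ does not match the empty word, since otherwise a single $R$-fact would be an acyclic witness. By Proposition 3.6, $Q_\theta$ has a $k$-gadget $(D,I)$. We show that it has a $3$-gadget. This suffices: apply Proposition 3.5 and replace each fact $R(v)$ by $t(v,v)$.

Suppose that there is no $3$-gadget, so that $k\ge4$. For distinct $i,j\in[k]$, define a $3$-colouring $I_{ij}$ of $D$. A node $v$ gets colour $1$ if $i\in I(v)$, colour $2$ if $j\in I(v)$, and colour $3$ if $I(v)\supseteq[k]\setminus\{i,j\}$. A fact with all three new colours would have all $k$ old ones, so this is indeed a colouring.

By Lemma 3.8, there is $H\to D$ with $H\models Q_\theta$ on which no $I_{ij}$ has a simplex. Unfold a matching closed walk of $H$ into a cycle $C$ with distinct nodes and one $R$-fact. Then $C\models Q_\theta$ and $C\to H$. So on $C$ no $I_{ij}$ has a simplex, whereas $I$ has a simplex $(Z_l,f_l)_{l\in[k]}$.

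We may take all $f_l$ to be edges, replacing the $R$-fact by an incident edge if necessary. They are distinct, because $f_l$ has exactly the colours other than $l$. Choose $f_i$ and $f_j$ to be consecutive among them around the cycle, and let $W$ be the arc of nodes between them that contains no other $f_l$.

For $l\notin\{i,j\}$, the region $Z_l$ is connected, avoids $f_l$, and meets both $f_i$ and $f_j$. Hence it contains $W$. So $W$ lies within a $3$-region $Z$ of $I_{ij}$. Now $f_i$ meets $Z_j$ and $Z$, the edge $f_j$ meets $Z_i$ and $Z$, and any other $f_l$ meets $Z_i$ and $Z_j$. This is a simplex for $I_{ij}$, a contradiction. ∎

Examples 2.4 and 3.3 show how fine the border is. The test $\mathit{disj}(p/p^*/q,\,(p^-\cup q^-)^*)$ is linear, while $\mathit{disj}(p/p^*/q,\,(q^-)^*)$ is triangle-hard.

## 6. Extension to recursion and nesting

A *path program* $\Pi$ is a sequence of *strata* $\Pi_1,\dots,\Pi_d$. Each stratum is a finite set of rules $P(\bar x)\leftarrow\text{body}$, where the body is a nonempty conjunction of relational atoms and path atoms. Head names lie outside $\sigma$, and each belongs to one stratum. We require the following.

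- Relational atoms of $\Pi_j$ use names from $\sigma$ or from strata up to and including $j$.
- Path atoms of $\Pi_j$ use binary names from $\sigma$ or from strata before $j$.
- Either $\bar x$ contains at most one distinct variable, or all its variables occur together in a $\sigma$-atom of the body.

Let $\Pi(D)$ be $D$ together with all derivable facts. The program *holds* on $D$ if $\Pi(D)$ contains a designated nullary fact $\mathit{Goal}$. Path programs are preserved under homomorphisms. By the last requirement, the nodes of each derived fact lie within one fact of $D$.

This language contains the Boolean queries of Section 2, monadic Datalog and frontier-guarded Datalog. It also contains conjunctions of nested regular expressions, since a test $[E]$ is defined by the rule $P(x,x)\leftarrow E(x,y)$.

We now define an evaluation that uses acyclic matches only. Annotations for stratum $j$ are taken with respect to an automaton $\mathcal A_j$ for its path atoms. Put $D_0=D$. Let $D_j$ be the least extension of $D_{j-1}$ with the following closure property:

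> If the body of a rule $P(\bar x)\leftarrow\text{body}$ of $\Pi_j$ holds under an assignment $\nu$ in a finite acyclic structure $B$, and $\eta:B\to D_j^+$ is a homomorphism, then $P(\eta\nu(\bar x))\in D_j$.

The strong components used here depend only on $D_{j-1}$. Clearly $D_d\subseteq\Pi(D)$. Call $\Pi$ *component-acyclic* if $\mathit{Goal}\in D_d$ whenever $\mathit{Goal}\in\Pi(D)$.

**Theorem 6.1.** *A component-acyclic path program can be evaluated in linear time. To every other path program, some $\mathrm{LW}_k$ reduces in linear time. It is decidable which case applies.*

*Proof. The algorithm.* Given $D_{j-1}$, compute the strong components and set up the clauses of Section 3.1 over the enlarged schema. Use types of rank large enough for the rule bodies. Only linearly many facts $P(\bar v)$ can be derived, and their annotated tuples are selections from annotated facts of $D$.

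For each such fact of stratum $j$, add a Horn variable saying that it is present. Include clause (a) for this fact, with that variable as premise. Add a clause inferring the presence of $P(\bar v)$ from $[\bar a,\tau]$ whenever $\tau$ says that the body of a rule for $P$ holds with the head variables at positions $\pi$ of the root, and $\bar a_\pi=\bar v$.

By the soundness argument of Section 3.1, only facts of $D_j$ are inferred. In any acyclic match of a body, the head tuple lies within one fact. Taking that fact as root, the completeness argument shows, by induction on the construction of $D_j$, that all facts of $D_j$ are inferred. So $D_d$ is computed in linear time.

*The reduction.* By Proposition 3.5, it suffices to show that a program without gadgets is component-acyclic. Suppose that $\Pi$ holds on $G$. Let $S$ be the union of the state sets of the automata $\mathcal A_j$, taken disjoint except for $0$. Let $\approx$ be the union of the strong connectivity relations of the products $G_{j-1}\times\mathcal A_j$. Take the cover $h:H\to G$ of Lemma 3.9, with $N$ as in the proof of Proposition 3.6 for the enlarged schema and for all rule bodies.

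We show that $h$ maps every fact of stratum $j$ in $\Pi(H)$ into $G_j$. The proof is by induction on $j$ and on the derivation. Consider a rule application with assignment $\nu$, and fix accepting paths for its path atoms. By induction, the facts used by relational atoms map into $G_j$, and those used by paths map into $G_{j-1}$.

Each step of a path joins two nodes of a common fact of $H$. So, as before, a step that is not descending joins $\sim$-equivalent pairs, and each path has fewer than $n|S|$ descending steps. Choose $F\subseteq H^h$ as before. Where a relational atom or a descending step uses a derived fact, put into $F$ a fact of $H$ that contains its nodes, if it has any.

Lemma 3.9 gives $\beta:F\to B$ and $\eta:B\to G^\approx$. Add to $B$ the $\beta$-images of the annotations of those derived facts. Each lies within an existing fact, so $B$ remains acyclic. Then delete from all blocks the positions that are not states of $\mathcal A_j$, which also preserves acyclicity. The resulting structure maps to $G_j^+$ by $\eta$ and satisfies the body. Since $\eta\beta=h^+$, the closure property gives $P(h\nu(\bar x))\in G_j$.

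As $\Pi$ holds on $H$, we conclude that $\mathit{Goal}\in G_d$.

*Decidability.* A homomorphism $D'\to D$ maps $D'_j$ into $D_j$ for all $j$. Given a counterexample $D$, unfold a derivation of $\mathit{Goal}$ into a tree. Treat each rule application as in the proof of Theorem 4.1, and attach the unfolding of each derived fact at the place where it is used. The result is again a counterexample. Its treewidth is bounded by a number computable from $\Pi$: a bag needs only the variables of one rule application and the nodes of one fact.

Derived facts can be coded by facts of $D$ and sequences of positions. So $\Pi(D)$ and, stratum by stratum, each $D_j$ are MSO-definable on the incidence structure of $D$. We conclude as in Theorem 4.1. ∎

## 7. Concluding remarks

Unless some Loomis–Whitney join is solvable in linear time, one strategy accounts for all linear-time path queries: compute strong components in the product graph, and then evaluate acyclically. For disjointness tests, this gives an answer to the question of [BJV24] about evaluation strategies. At the linear-time level, these tests admit the same strategy as the corresponding ASK queries, and no other is needed.

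We have not classified equality tests. Like disjointness tests, they can be evaluated in quadratic time by one search per node. However, neither an equality test nor its negation is preserved under homomorphisms, so our method does not apply to them.

We have also not treated the transitive closure of arbitrary derived binary relations. There, a component may be determined by a pair of other components without being determined by either one. This resembles a functional dependency with several attributes on the left. For Boolean conjunctive queries under such dependencies, the known dichotomy concerns combinatorial algorithms only [DMP+26].

Finally, our use of MSO types gives no elementary bound on the decision procedure or on the constants in the running time. Good bounds on both, and the exact exponents of the hard queries, remain open.

## Appendix A. Proof of Proposition 3.7

Let $D\models Q$, let $\eta:B\to D^+$ be an acyclic witness, and let $I$ be a $k$-colouring of $D$. We construct a database $H\models Q$ from facts $f[\alpha]$, as in Section 3.2, such that $H$ has no simplex. Different colours will use different values.

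Call an assignment on $[k]$ a *solution of $H$* if each of its restrictions to $k-1$ colours is the assignment of a fact of $H$. As in Section 3.2, a simplex yields a solution, so it suffices to avoid solutions. Since $k\ge3$, any two values of a solution occur together in a fact. We also use the Helly property: pairwise intersecting subtrees of a tree have a common vertex.

**The initial database.** Fix a rooted join tree of $B$. For each of its vertices $w$, let $f_w$ be the fact of $D$ whose annotation is the $\eta$-image of the label of $w$. Going down the tree, define $\alpha_w$ on $I(f_w)$. It copies the parent's values on common colours and takes fresh values on the others. Let $H_0$ consist of the facts $f_w[\alpha_w]$.

Each value occurs on a subtree. By the Helly property, a solution would have all its $k$ values in one fact, which is impossible.

For a strong component $K$ of $D\times\mathcal A$, put $I(K)=\bigcap_{(v,s)\in K}I(v)$. Let $z$ be an element of $B$, and let $K=\eta(z)$. Each occurrence of $z$, at a tree vertex $w$ and in the position of a node $v$ of $f_w$ and a state $s$, determines a vertex $((v,\alpha_w|_{I(v)}),s)$ of $H_0\times\mathcal A$, with $(v,s)\in K$. We have $I(K)\subseteq I(f_w)$ throughout the subtree where $z$ occurs. So the assignments of all these vertices agree on $I(K)$.

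**Adding paths.** Consider, one after another, all ordered pairs of distinct vertices $((u,\alpha),s)$ and $((v,\beta),t)$ determined by the same element $z$. The component $K=\eta(z)$ has at least two vertices, since otherwise $I(K)=I(u)$ and the two vertices would coincide. Choose a walk in $K$ from $(u,s)$ to $(v,t)$ that consists of four *parts*, each visiting all of $K$.

For each colour $i$, split the positions of the walk whose node has colour $i$ into maximal intervals. Give the *initial* interval, which contains the first position, the value $\alpha(i)$. Give the *final* interval, which contains the last position, the value $\beta(i)$. These intervals need not exist, and they coincide only if $i\in I(K)$, in which case the two values agree. Give every other interval a fresh value.

An interval *touches* a step if it contains one of its ends. Each step, using a fact $f$, thereby receives an assignment $\gamma$ on $I(f)$, and we add $f[\gamma]$ to the database. This creates a path from $((u,\alpha),s)$ to $((v,\beta),t)$ in the product.

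**No solution is created.** An interval of a colour outside $I(K)$ cannot contain all positions of a part. So if it is initial, it touches only steps of the first part, and if it is final, only steps of the fourth.

Consider a new fact with $k-1$ colours and no fresh value. Its assignment is a restriction of $\alpha$ or of $\beta$, and hence equals one of them. It is then also the assignment of an old fact containing $(u,\alpha)$ or $(v,\beta)$. So a new solution must use a fresh value.

The intervals of the solution's fresh values pairwise touch a common step, so they all touch one step. By symmetry, assume that it lies in the first two parts. Then none of these intervals touches a step of the fourth part, since it would contain the whole third part.

Every old value of the solution occurs together with each fresh value in some step. That step lies outside the fourth part, so the old value occurs there through its initial interval. All initial intervals touch the first step. We thus have $k$ intervals, one for each colour, that pairwise touch a common step. By the Helly property they all touch one step, whose fact then has all $k$ colours. This is impossible.

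**Conclusion.** Let $H$ be the final database. It maps to $D$ and has no simplex. All vertices determined by an element $z$ of $B$ lie in one strong component of $H\times\mathcal A$. Sending $z$ to that component defines a homomorphism $B\to H^+$. By Lemma 2.2, $H\models Q$. Hence $(D,I)$ is not a gadget. ∎
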